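\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\fpb}{\overline{\F}_p}
\newcommand{\qpb}{\overline{\Q}_p}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The evidence for Herzig's conjecture for $\GL_4$]{A short proof of the theoretical evidence for Herzig's weight conjecture for $\GL_4$}
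\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Herzig's theorem that automorphic inductions of Hecke characters provide evidence for his Serre-type conjecture in dimension four. The inertial types for which a given weight is predicted are found by pairing with the Steinberg character, without decomposing any Deligne--Lusztig representation. The same pairing gives a one-page proof of Jantzen's decomposition formula for reductive groups with simply connected derived group.
\end{abstract}

\maketitle

\section{Introduction}

The weight part of Serre's conjecture asks in which weights a mod~$p$ Galois representation is modular. Ash, Doud, Pollack and Sinnott \cite{ASi}, \cite{ADP} posed this question for $\rho\colon G_\Q\to\GL_n(\fpb)$ in terms of the set $W(\rho)$ of regular Serre weights $F$ such that $\rho$ is attached to a Hecke eigenclass in the cohomology of some $\Gamma_1(N)$, $p\nmid N$, with coefficients in~$F$. To a tame inertial representation $\tau$, Herzig associated a Deligne--Lusztig representation $V(\tau)$ of $\GL_n(\F_p)$ and a set of weights $W^?(\tau)=\RR(\JH(\overline{V(\tau)}))$. All of this notation is recalled below.

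\begin{conj}[{\cite[conj.~1.1]{Her}}]
If $\rho$ is irreducible, odd and tame at~$p$, then $W(\rho)=W^?(\rho|_{I_p})$.
\end{conj}

The main theorem proved in support of the conjecture is \cite[thm.~10.18]{Her}. We reprove it, with ``sufficiently deep'' made explicit.

\begin{thm}\label{thm:main}
Let $n=4$. Suppose that $\mu$ lies $8$-deep in a restricted alcove~$C$ and that $\mu_1+\mu_4=\mu_2+\mu_3$. Then $C$ is one of four alcoves $C_0$, $C_1$, $C_4$, $C_5$, and the number of tame $\tau$ with $F(\mu)\in W^?(\tau)$ is $24$, $48$, $120$, $192$ respectively. No weight in $\JH(W(\mu))$ lies on the wall of an alcove. For eight of these~$\tau$:
\begin{enumerate}
\item[(i)] $W^?(\tau)\cap\JH(W(\mu))=\{F(\mu)\}$;
\item[(ii)] there is an irreducible, odd $\rho\colon G_\Q\to\GL_4(\fpb)$ with $\rho|_{I_p}\cong\tau$ and $W(\rho)\cap\JH(W(\mu))\ne\varnothing$. If $C=C_0$, then $F(\mu)\in W(\rho)$.
\end{enumerate}
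\end{thm}

In Herzig's terminology, $\rho$ provides evidence for $(F(\mu),\tau)$ when $C=C_0$, and weak evidence in the other cases.

The original proof has a local and a global half. The local half extends to $\GL_n$ Jantzen's formula for the reduction of a Deligne--Lusztig representation, and his generic decomposition pattern \cite{J81}. This determines $W^?(\tau)$ for generic~$\tau$. A further analysis of the formula shows that a deep weight is predicted only for generic~$\tau$, and (i) comes from a lemma on the linkage order. The later accounts \cite[\S10]{GHS} and \cite{LLHLM}, which treat more groups and in the second case obtain optimal genericity, also rest on Jantzen's theory.

We fix the weight and let $\tau$ vary. Prop.~\ref{prop:mult} computes the multiplicity of one deep weight in \emph{every} Deligne--Lusztig representation by a short calculation with formal characters. Neither Jantzen's formula nor the generic pattern is needed, no projective module is decomposed, and no genericity of $\tau$ has to be established. For (i) the dominance order suffices. Apart from textbook facts, the local half uses only Ye's theorem on baby Verma modules, which is also an input in~\cite{Her}.

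The global half follows Herzig's plan of inducing a Hecke character from a quartic CM field. We obtain the field by weak approximation and the character from Chevalley's theorem on units. Both devices are standard. Here they remove the five cases in the construction of the field, the computations with units, and the comparison of $L$-factors at ramified primes. They also remove the hypothesis $p>2$ from \cite[prop.~10.8]{Her}.

Several ideas in the local half are old. Pairing with the Steinberg character goes back to Humphreys \cite{Hu80}, Chastkofsky \cite{Cha} and Jantzen \cite{J81}. The statement of prop.~\ref{prop:mult} can be extracted from their work on projective modules (compare the introduction of \cite{LLHLM}), and our proof is a condensed form of their character calculations. Lemma~\ref{lm:tensor} is well known \cite{Hu89}. Its use in prop.~\ref{prop:unique}, and the substitution of $p\varepsilon'$ for $w'\varepsilon'$ made there, are taken from the proof of \cite[prop.~9.1]{Her}.

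Section~\ref{sec:not} fixes notation. Section~\ref{sec:decomp} proves the multiplicity formula, section~\ref{sec:pred} applies it to $W^?(\tau)$, and section~\ref{sec:evid} constructs the Galois representations and proves thm.~\ref{thm:main}. The appendix, which is not needed for that theorem, reproves Jantzen's formula in the full generality of the appendix of~\cite{Her}. We do not revisit the comparisons with other weight conjectures made in~\cite{Her}.

\section{Notation}\label{sec:not}

We fix an isomorphism $\C\cong\qpb$, and decomposition and inertia groups $G_p\supseteq I_p$ in $G_\Q$. Frobenius elements $\Frob_l$ are geometric and correspond to uniformisers. The fundamental character of level $t$ is $\omega_t\colon I_p\to\F_{p^t}^\times$. A \emph{tame $\tau$} always means a tame representation $I_p\to\GL_n(\fpb)$ that extends to~$G_p$, taken up to isomorphism.

\subsection{Weights and alcoves}
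Let $G=\GL_n$ over $\fpb$, with $n>1$, and let $\Gamma=\GL_n(\F_p)$. The diagonal torus $T$ has character group $X=\Z^n$, root lattice $\Z R$, and Weyl group $W=S_n$ with longest element~$w_0$. Put $X^0=\Z(1,\dots,1)$ and $\eta=(n-1,\dots,1,0)$. The coefficient of $e^\nu$ in $f\in\Z[X]$ is written $f[\nu]$. Let
\[
J(f)=\sum_{w\in W}\det(w)\,wf,\qquad \Delta=J(e^\eta),\qquad \chi(\lambda)=J(e^{\lambda+\eta})/\Delta .
\]
For dominant $\lambda$, the dual Weyl module $W(\lambda)$ has character $\chi(\lambda)$ and simple socle $F(\lambda)$. The \emph{Serre weights} are the simple $\fpb[\Gamma]$-modules. They are the $F(\lambda)$ with $\lambda$ restricted, that is, $0\le\lambda_i-\lambda_{i+1}\le p-1$, where $\lambda$ matters exactly modulo $(p-1)X^0$. Such a weight is \emph{regular} if all $\lambda_i-\lambda_{i+1}<p-1$. We write $\JH$ for the set of Jordan--H\"older factors as a $\Gamma$-module.

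It is convenient to shift by~$\eta$. Thus $W_p=p\Z R\rtimes W$ acts on $\R^n$ by $x\mapsto wx+p\gamma$, and the \emph{alcoves} are the components of the complement of the walls $x_i-x_j\in p\Z$. The group $W_p$ permutes them simply transitively. An alcove is \emph{dominant} if $x_i-x_{i+1}>0$ on it for all~$i$, and \emph{restricted} if moreover $x_i-x_{i+1}<p$. A highest weight $\lambda$ is said to lie in $C$ if $\lambda+\eta\in C$. We write $b\uparrow a$ if $a$ is reached from $b$ by reflections in walls, each of which moves upwards in the dominance order~$\le$. For points not on walls in a single $W_p$-orbit, this relation depends only on their alcoves \cite[II.6.5]{RAGS}. By strong linkage \cite[II.6.13]{RAGS}, a $G$-constituent $F(\xi)$ of $W(\lambda)$ satisfies $\xi+\eta\uparrow\lambda+\eta$.

Define the \emph{width} and the \emph{depth} of $x\in\R^n$ by
\[
|x|=\max_i x_i-\min_i x_i,\qquad d(x)=\min_{i\ne j}\operatorname{dist}(x_i-x_j,\,p\Z).
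\]
The width is a $W$-invariant seminorm. On dominant weights it is additive and monotone for~$\le$, and on restricted weights it is at most $(n-1)(p-1)$. The depth is invariant under $pX\rtimes W$, and $|d(x+\varepsilon)-d(x)|\le|\varepsilon|$. If $d(x)>|\varepsilon|$, then $x$ and $x+\varepsilon$ lie in the same alcove. We call $\lambda$ \emph{$\delta$-deep} if $d(\lambda+\eta)>\delta$.

\subsection{Hecke operators}
Let $\Gamma_1(N)\le\SL_n(\Z)$ and $U_1(N)\le\GL_n(\widehat\Z)$ be defined by the condition that the last row is $(0,\dots,0,1)$ modulo~$N$. For a prime $l\nmid N$ and $0\le i<n$, let $s=\operatorname{diag}(l,\dots,l,1,\dots,1)$, with $i$ entries equal to~$l$. For $i=n$, take $s\in l\cdot\SL_n(\Z)$ satisfying the congruence condition. Writing $\Gamma_1(N)s\Gamma_1(N)=\coprod s_j\Gamma_1(N)$, we get the operator $T_{l,i}=\sum s_j$ on cohomology. A representation $\rho$ is \emph{attached} to an eigenclass with eigenvalues $a(l,i)$ if, for all $l\nmid Np$, it is unramified at $l$ and
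\begin{equation}\label{eq:attached}
\sum_{i=0}^n(-1)^il^{i(i-1)/2}a(l,i)Y^i=\det(1-\rho(\Frob_l^{-1})Y).
\end{equation}
It is \emph{odd} if $p=2$, or if the multiplicities of $1$ and $-1$ as eigenvalues of complex conjugation differ by at most one.

\section{Decomposition of $\GL_n(\F_p)$-representations}\label{sec:decomp}

\subsection{The Steinberg character}\label{sub:st}
For the sake of the appendix, in this subsection only, $G$ is any connected reductive group over~$\F_q$. Let $\Gamma=G(\F_q)$ and let $T$ be a maximally split maximal torus. Frobenius acts on $X$ as $q\pi^{-1}$, where $\pi$ is an automorphism of finite order of the based root datum. For thm.~\ref{thm:main} take $q=p$ and $\pi=1$.

For $w\in W$ let $T_w=gTg^{-1}$ be the rational torus such that $g^{-1}\mathrm{Fr}(g)$ lifts~$w$. Conjugation by $g$ and the Teichm\"uller lift turn $\nu\in X$ into a character $\theta_{w,\nu}$ of $T_w(\F_q)$, which is trivial if and only if $\nu\in(q-w\pi)X$. Let $R_w(\nu)=\det(w)R_{T_w}^{\theta_{w,\nu}}$ be the Deligne--Lusztig character of positive degree. The Steinberg character $\St$ is non-zero exactly on the semisimple elements \cite[6.5.9]{Ca}, and by \cite[7.3, 7.14]{DL}
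\begin{equation}\label{eq:DL}
\St\cdot R_w(\nu)=\Ind_{T_w(\F_q)}^\Gamma\theta_{w,\nu},\qquad 1=\frac1{\#W}\sum_{w\in W}\det(w)R_w(0).
\end{equation}
We regard $f\in\Z[X]^W$ as a function on the semisimple elements of $\Gamma$, namely as a virtual Brauer character. For any function $f$ on these elements put
\[
\int f=\frac1{\#\Gamma}\sum_{s\text{ semisimple}}\St(s)f(s).
\]

\begin{lm}\label{lm:int}
For $f\in\Z[X]^W$ we have
\begin{align}
\int f\cdot R_w(\nu)&=\sum_{\gamma\in X}(fe^\nu)[(q-w\pi)\gamma],\label{eq:intR}\\
\int f&=\sum_{\gamma\textup{ strictly dominant}}\bigl(fJ(e^{\pi\gamma})\bigr)[q\gamma].\label{eq:int}
\end{align}
\end{lm}

\begin{proof}
By the first identity in \eqref{eq:DL}, $\int fR_w(\nu)$ is the average of $f\theta_{w,\nu}$ over $T_w(\F_q)$. This gives \eqref{eq:intR}. The second identity now gives
\[
\int f=\frac1{\#W}\sum_{\gamma\in X}\sum_{w\in W}\det(w)f[q\gamma-w\pi\gamma]=\frac1{\#W}\sum_{\gamma\in X}\bigl(fJ(e^{\pi\gamma})\bigr)[q\gamma].
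\]
The last summand is a $W$-invariant function of $\gamma$, and it vanishes if $\gamma$ is fixed by a reflection.
\end{proof}

\subsection{Tensor products}
We return to $G=\GL_n$ and $q=p$.

\begin{lm}\label{lm:tensor}
Let $\xi$ be dominant, and let $M$ be a finite-dimensional $G$-module whose weights have width at most~$r$.
\begin{enumerate}
\item[(i)] Every constituent $F(\xi')$ of $F(\xi)\otimes M$ has $d(\xi'+\eta)\le d(\xi+\eta)+r$.
\item[(ii)] If $\xi$ is $r$-deep, then the constituents are the $F(\xi+\varepsilon)$, where $\varepsilon$ is a weight of~$M$. These all lie in the alcove of~$\xi$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $b=\xi+\eta$. By linkage, $\ch F(\xi)=\sum c_yJ(e^{yb})/\Delta$, summed over finitely many $y\in W_p$ with $yb$ strictly dominant. As $\ch M$ is $W$-invariant,
\[
\ch F(\xi)\ch M=\sum_\varepsilon\dim M_\varepsilon\sum_yc_yJ(e^{y(b+\varepsilon)})/\Delta .
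\]
By linkage again, $\xi'+\eta\in W_p(b+\varepsilon)$ for some weight $\varepsilon$ of~$M$, which proves~(i). In (ii), $b+\varepsilon$ lies in the alcove of~$b$. So the inner sum is $\ch F(\xi+\varepsilon)$ by the translation principle \cite[II.7.17(b)]{RAGS}.
\end{proof}

\subsection{The multiplicity of a deep weight}\label{sub:mult}
Fix $\lambda$ lying $(2n-2)$-deep in a restricted alcove, and put
\[
a=\lambda+\eta,\qquad \kappa=(p-1)\eta+w_0a .
\]
Both weights are restricted, and $d(\kappa+\eta)=d(a)$. Let $G_1$ be the Frobenius kernel. The simple $G_1T$-modules $\widehat L(\nu)$, $\nu\in X$, have linearly independent characters. For $\xi$ restricted, $\widehat L(\xi+p\gamma)$ has character $e^{p\gamma}\ch F(\xi)$. We write $Z(\nu)$ for the baby Verma module of highest weight $\nu+(p-1)\eta$. Its character is $e^\nu J(e^{p\eta})/\Delta$ (see \cite[II.9]{RAGS}). Put
\[
Q=\sum_{\nu\in X}[Z(\nu):\widehat L(\kappa)]\,e^\nu,\qquad Q^*=\sum_{\nu\in X} Q[\nu]\,e^{-\nu}.
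\]
We use the following theorem of Ye \cite{Ye}; see also \cite[II.9.16]{RAGS}, or \cite[\S\S1.2, 1.3, 3.1]{So} for this formulation and a short proof.
\begin{equation}\label{eq:Ye}
\text{$Q\in\Z[X]^W$, and for dominant $b$ we have $Q[b]\ne0\iff b\uparrow a$.}
\end{equation}
Its hypothesis $p\ge2n-2$ follows from the depth of~$\lambda$. It is stated for $\SL_n$, but the modules in question have central characters and restrict to their counterparts for $\SL_n$, so it holds for $\GL_n$ as well.

\begin{prop}\label{prop:mult}
For every virtual $\fpb[\Gamma]$-module $M$, identified with its Brauer character, $[M:F(\kappa)]=\int Q^*M$. In particular, for all $w\in W$ and $\nu\in X$,
\[
[\overline{R_w(\nu)}:F(\kappa)]=\sum_{\gamma\in X}Q[\nu+(p-w)\gamma].
\]
\end{prop}

\begin{proof}
The second statement follows from the first and \eqref{eq:intR}. For $f\in\Z[X]^W$ put
\[
m(f)=\sum_{\gamma\text{ dominant}}[f:F(\kappa+p\gamma)]_G\,\ch F(\gamma).
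\]
By Steinberg's tensor product theorem, $\widehat L(\kappa+p\gamma)$ occurs in $f$ with multiplicity $m(f)[\gamma]$. Taking the multiplicity of $\widehat L(\kappa+p\gamma)$ on both sides of
$fJ(e^{p\eta})=\sum_\nu(f\Delta)[\nu]\ch Z(\nu)$, we get
\[
(m(f)\Delta)[\gamma]=\sum_\nu(f\Delta)[\nu]\,Q[\nu-p\gamma]=(Q^*f\Delta)[p\gamma].
\]
We may assume that $M=F(\xi)$ with $\xi$ restricted. For dominant $\nu$ let $f_\nu=\chi(\nu)\ch F(\xi)$. By \eqref{eq:int} and the last identity,
\begin{equation}\label{eq:sum}
\int Q^*F(\xi)=\sum_{\nu\text{ dominant}}(Q^*f_\nu\Delta)[p(\nu+\eta)]=\sum_{\nu\text{ dominant}}(m(f_\nu)\Delta)[\nu+\eta].
\end{equation}

Suppose that the term indexed by $\nu$ is non-zero. The first sum shows that some $(p-w)(\nu+\eta)$ is a weight of $Q^*\ch F(\xi)$. Hence
\[
(p-1)|\nu+\eta|\le|a|+|\xi|\le2(n-1)(p-1),
\]
that is, $|\nu|\le n-1$. The second sum shows that $F(\xi)\otimes W(\nu)$ has a constituent $F(\kappa+p\gamma)$, which is $(2n-2)$-deep. By lemma~\ref{lm:tensor}(i), $\xi$ is $(n-1)$-deep. By part~(ii), all constituents of $F(\xi)\otimes W(\nu)$ are then restricted. So $m(f_\nu)$ is supported on $X^0$, and therefore $\nu\in X^0$.

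For $\nu\in X^0$, the term in \eqref{eq:sum} is $1$ if $\xi+\nu=\kappa+p\nu$, and $0$ otherwise. Thus the sum is $1$ if $F(\xi)\cong F(\kappa)$ as $\Gamma$-modules, and $0$ otherwise.
\end{proof}

\section{The predicted weights}\label{sec:pred}

\subsection{The definition of $W^?(\tau)$}
For $w\in W$ and $\nu\in X$, choose $t\ge 1$ with $w^t=1$ and put
\[
\tau(w,\nu)=\bigoplus_{i=1}^n\omega_t^{\sum_{k=0}^{t-1}p^k\nu_{w^k(i)}}.
\]
Identify the group of tame characters $I_p\to\fpb^\times$ with $\Z_{(p)}/\Z$ by $\omega_t^m\mapsto m/(1-p^t)$. The $i$-th summand becomes $x_i$ modulo~$\Z$, where $x\in\Z_{(p)}^n$ is the solution of
\begin{equation}\label{eq:x}
x_i-px_{w(i)}=\nu_i\quad(1\le i\le n),\qquad\text{that is,}\quad x-pw^{-1}x=\nu .
\end{equation}
Hence for $\sigma\in W$ and $\gamma\in X$,
\begin{equation}\label{eq:moves}
\tau(w,\nu)\cong\tau(\sigma w\sigma^{-1},\sigma\nu)\cong\tau(w,\nu+(p-w)\gamma).
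\end{equation}
The pair $(w,\nu)$ is \emph{good} if the summands indexed by any one cycle of $w$ are distinct. Every tame $\tau$ comes from a good pair, which is unique up to the two moves in \eqref{eq:moves}. By definition $V(\tau)=R_w(\nu)$ for any such pair; this is a genuine representation. Finally, $\RR(F(\xi))$ is the regular Serre weight whose highest weight is congruent to $w_0\xi-\eta$ modulo $(p-1)X$, and $W^?(\tau)=\RR(\JH(\overline{V(\tau)}))$. These are the definitions of \cite[\S\S6.3--6.4]{Her}.

\subsection{The generic case}
Let $\lambda$, $a$ and $\kappa$ be as in \S\ref{sub:mult}.

\begin{lm}\label{lm:types}
Suppose that $b,b'\in W_pa$ have width at most $|a|$, and let $w,w'\in W$.
\begin{enumerate}
\item[(i)] The $n$ summands of $\tau(w,b)$ are distinct. In particular, $(w,b)$ is good.
\item[(ii)] If $\tau(w,b)\cong\tau(w',b')$, then $(w',b')=(\sigma w\sigma^{-1},\sigma b)$ for some $\sigma\in W$.
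\end{enumerate}
\end{lm}

\begin{proof}
Let $x$, $x'$ solve \eqref{eq:x} for the two pairs. Since $(p-1)|x|\le|b|\le(n-1)(p-1)$, we have $|x|\le n-1$, and likewise $|x'|\le n-1$.

(i) If $x_i-x_j\in\Z$ with $i\ne j$, then $b_i-b_j\equiv x_i-x_j\pmod p$ by \eqref{eq:x}. So $d(b)\le n-1$, a contradiction.

(ii) After conjugating one pair, we may assume that $\delta=x'-x$ lies in~$X$. Then $px_{w(i)}\equiv px_{w'(i)}$ modulo~$\Z$, so $w=w'$ by~(i). Thus $b'=b+\delta-pw^{-1}\delta$. As $b$ and $b'$ have the same coordinate sum, $\delta\in\Z R$, and so $b+\delta\in W_pb$. But $|\delta|\le2n-2<d(b)$, so $b+\delta$ lies in the alcove of~$b$. Hence $\delta=0$.
\end{proof}

\begin{prop}\label{prop:pred}
The map $(w,b)\mapsto\tau(w,b)$ is a bijection
\[
W\times\{b\textup{ dominant}:b\uparrow a\}\longrightarrow\{\textup{tame }\tau:F(\lambda)\in W^?(\tau)\}.
\]
\end{prop}

\begin{proof}
For restricted $\xi$ we have $\RR(F(\xi))=F(\lambda)$ if and only if $\xi\equiv\kappa$ modulo $(p-1)X$. Since $0<\kappa_i-\kappa_{i+1}<p-1$, this means $F(\xi)\cong F(\kappa)$. So for a good pair $(w,\nu)$, prop.~\ref{prop:mult} and \eqref{eq:Ye} show that $F(\lambda)\in W^?(\tau(w,\nu))$ if and only if $\nu+(p-w)X$ contains a $W$-conjugate of a dominant $b\uparrow a$. By lemma~\ref{lm:types}(i), the map therefore takes values in the stated set. It is surjective by \eqref{eq:moves}. It is injective by lemma~\ref{lm:types}(ii), since each $b$ is strictly dominant.
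\end{proof}

\begin{prop}\label{prop:unique}
Suppose that $\mu$ lies $(3n-4)$-deep in a restricted alcove. Then all weights in $\JH(W(\mu))$ lie $(2n-2)$-deep in restricted alcoves, and for every $w\in W$,
\[
W^?(\tau(w,\mu+\eta))\cap\JH(W(\mu))=\{F(\mu)\}.
\]
\end{prop}

\begin{proof}
The intersection contains $F(\mu)$ by prop.~\ref{prop:pred}. Any $F'\in\JH(W(\mu))$ is a $\Gamma$-constituent of some $F(\xi)$ with $\xi$ dominant and $\xi+\eta\uparrow\mu+\eta$. Write $\xi=\xi_0+p\xi_1$, with $\xi_0$ restricted and $\xi_1$ dominant. Then $d(\xi_0+\eta)=d(\mu+\eta)$. Also $p|\xi_1|\le|\mu|<(n-1)p$, so $|\xi_1|\le n-2$. As $\Gamma$-modules, $F(\xi)\cong F(\xi_0)\otimes F(\xi_1)$. By lemma~\ref{lm:tensor}(ii), $F'\cong F(\xi_0+\varepsilon)$ for a weight $\varepsilon$ of $F(\xi_1)$, and $\xi_0+\varepsilon$ lies $(2n-2)$-deep in the alcove of~$\xi_0$.

Suppose now that $F'\in W^?(\tau(w,\mu+\eta))$. By prop.~\ref{prop:pred}, $\tau(w,\mu+\eta)\cong\tau(w',b)$ for some $w'$ and some dominant $b\uparrow\xi_0+\eta+\varepsilon$. Write $b=y(\xi_0+\eta+\varepsilon)$ with $y\in W_p$. The point $b_0=y(\xi_0+\eta)$ lies in the alcove of~$b$, so it is dominant and $b_0\uparrow\xi_0+\eta$. We have $b=b_0+w'\varepsilon'$ for some $\varepsilon'\in W\varepsilon$. Put $c=b_0+p\varepsilon'$. Then $\tau(w',c)\cong\tau(w,\mu+\eta)$ by \eqref{eq:moves}. Moreover $c\equiv y(\xi+\eta)$ modulo $p\Z R$, so $c\in W_p(\mu+\eta)$. For all $\sigma\in W$,
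\[
\sigma c\le b_0+p\xi_1\le\xi+\eta\le\mu+\eta .
\]
In particular $|c|\le|\mu+\eta|$, so lemma~\ref{lm:types}(ii) gives a $\sigma$ with $\sigma c=\mu+\eta$. Hence $\xi=\mu$ and $F'\cong F(\mu)$.
\end{proof}

\section{Theoretical evidence for the conjecture}\label{sec:evid}

Now let $n=4$. The centraliser $D\le S_4$ of $w_0=(1\;4)(2\;3)$ is dihedral of order~$8$.

\begin{prop}\label{prop:global}
Let $p$ be any prime, let $w\in D$, and let $\mu$ be dominant with $\mu_1+\mu_4=\mu_2+\mu_3$. Then there is an irreducible, odd $\rho\colon G_\Q\to\GL_4(\fpb)$ with $\rho|_{I_p}\cong\tau(w,\mu+\eta)$ that is attached to an eigenclass in $H^4(\Gamma_1(N),F)$, for some $N$ prime to $p$ and some $F\in\JH(W(\mu))$.
\end{prop}

\begin{proof}
Put $a=\mu+\eta$, so that $a_1+a_4=a_2+a_3$. Fix an odd prime $q\ne p$.

\medskip
\emph{Step 1: The field.}
Let $\phi$ be the arithmetic Frobenius of the unramified quartic extension $\Q_{p^4}$ of~$\Q_p$. In the plane $\{r\in\Q_{p^4}^4:r_{5-i}=-r_i\}$, the conditions $\phi(r_i)=r_{w(i)}$ define a $\Q_p$-structure, by Galois descent. So they have a solution with distinct~$r_i$. Then $\prod(Y-r_i)$ has the form $Y^4+AY^2+B$ with $A,B\in\Q_p$. Make the same construction at $q$, with the $4$-cycle $(1\;2\;4\;3)\in D$ in place of~$w$. Over $\R$ take $(Y^2+1)(Y^2+4)$.

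By weak approximation, choose an even monic quartic over $\Q$ that is close to all three polynomials. Its roots are close to theirs, so they satisfy the same Galois relations. The quartic is irreducible over $\Q_q$ and has purely imaginary roots. It therefore defines a quartic CM field~$K$, with real quadratic subfield~$K^+$, in which $q$ is inert and $p$ is unramified. The embeddings $\sigma_1,\dots,\sigma_4\colon K\to\qpb\cong\C$ can be numbered so that
\[
\overline{\sigma_i}=\sigma_{5-i},\qquad\phi\sigma_i=\sigma_{w(i)}.
\]

\medskip
\emph{Step 2: The character.}
Let $\theta\colon\OO_{K_q}^\times\to\F_{q^4}^\times\hookrightarrow\C^\times$ come from a faithful character of $\F_{q^4}^\times$. Consider the character
\[
(x_\infty,u)\longmapsto\theta(u_q)\prod_i\sigma_i(x_\infty)^{a_i}
\]
of $K_\infty^\times\times\widehat\OO_K^\times$. The product over $i$ is $\pm1$ on the units of $K^+$, which have finite index in $\OO_K^\times$. So the character is trivial on a subgroup of finite index in~$\OO_K^\times$. By Chevalley's theorem \cite[thm.~1]{Che}, any such subgroup contains all units that are $1$ modulo some integer $M$ prime to~$pq$. Restrict the character to those $u$ that are $1$ modulo~$M$. It then extends, trivially on $K^\times$, to an open subgroup of finite index in $\A_K^\times$, and from there to a Hecke character~$\psi$. This $\psi$ is unramified above~$p$ and equals $\theta$ on $\OO_{K_q}^\times$. By class field theory,
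\[
\psi^{(p)}(x)=\psi(x)\prod_i\sigma_i(x_\infty)^{-a_i}\sigma_i(x_p)^{a_i}
\]
is a continuous character $G_K\to\qpb^\times$. Let $\rho$ be the induction to $G_\Q$ of its reduction modulo~$p$.

\medskip
\emph{Step 3: Local properties of $\rho$.}
Complex conjugation fixes no $\sigma_i$, so $\rho$ is odd. The restriction $\rho|_{I_q}$ is the sum of the characters $\overline\theta^{\,q^k}$, $0\le k\le3$, which Frobenius permutes cyclically. They are distinct, because the order $q^2+1$ of $\theta^{q^2-1}$ is twice an odd number greater than~$1$, hence not a power of~$p$. So $\rho$ is irreducible.

The restriction $\rho|_{I_p}$ has one summand for each~$\sigma_i$. Let $f$ be the length of the cycle of $w$ through~$i$. Then $\sigma_i$ identifies a completion of $K$ with $\Q_{p^f}$, and on its units
\[
\psi^{(p)}(u)=\prod_{k=0}^{f-1}\phi^k(u)^{a_{w^k(i)}}.
\]
Under local class field theory, $u\mapsto\overline u$ corresponds to~$\omega_f$. So this summand is $\omega_f^{\sum_kp^ka_{w^k(i)}}$, and $\rho|_{I_p}\cong\tau(w,a)$.

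\medskip
\emph{Step 4: Automorphic induction.}
We use the following case of cyclic automorphic induction \cite[ch.~3, thms.~4.2, 5.1, 6.2]{AC}, \cite{Hen}. If a cuspidal representation of $\GL_m$ over a quadratic extension is not isomorphic to its Galois conjugate, then it induces to a cuspidal representation of $\GL_{2m}$. This is compatible with induction of Langlands parameters at the infinite places, and at all places where the extension and the representation are unramified.

Apply this to $\psi^{-1}$, first along $K/K^+$ and then along $K^+/\Q$. The hypothesis holds at infinity, first because $a_1\ne a_4$ and then because $\{a_1,a_4\}\ne\{a_2,a_3\}$. Twisting by $|\det|^{3/2}$, we get a cuspidal representation $\Pi$ of $\GL_4(\A_\Q)$ that is unramified at~$p$. Its parameter at infinity restricts on $\C^\times$ to $\bigoplus_iz^{-a_i}\overline z^{\,-a_{5-i}}(z\overline z)^{3/2}$.

Choose $N$ prime to $p$ and divisible by the conductor of $\Pi$ and by all primes at which $K$ or $\psi$ ramifies. Put $U=U_1(N)$. Then $(\Pi^\infty)^U\ne0$ by \cite{JPSS}. For $l\nmid N$, let $t_1,\dots,t_4$ be the Satake parameters of~$\Pi_l$. With $s$ as in the definition of $T_{l,i}$, the operator $[UsU]$ acts on $(\Pi^\infty)^U$ by the scalar $a(l,i)=l^{i(4-i)/2}e_i(t_1,\dots,t_4)$, where $e_i$ is the $i$-th elementary symmetric function. Hence
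\[
\sum_i(-1)^il^{i(i-1)/2}a(l,i)Y^i=\prod_j(1-l^{3/2}t_jY)=\prod_{v\mid l}\bigl(1-\psi(\varpi_v)^{-1}Y^{[K_v:\Q_l]}\bigr),
\]
where $\varpi_v$ is a uniformiser. For $l\ne p$ we have $\psi(\varpi_v)=\psi^{(p)}(\Frob_v)$. So these $a(l,i)$ lie in the ring of integers $\OO$ of a finite extension of~$\Q_p$, and their reductions satisfy \eqref{eq:attached} for~$\rho$.

\medskip
\emph{Step 5: Cohomology.}
Let $L$ be the irreducible complex representation of $\GL_4$ of highest weight~$\mu$. As $\Pi$ is cuspidal with the above parameter at infinity, $H^4(\mathfrak{sl}_4,\SO(4);\Pi_\infty\otimes L)\ne0$ by \cite[lemme~3.14]{Cl}. The positive scalars act trivially on $\Pi_\infty\otimes L$. Strong approximation gives
\[
\GL_4(\Q)\backslash\GL_4(\A_\Q)/U=\Gamma_1(N)\backslash\GL_4^+(\R).
\]
Cuspidal cohomology injects into group cohomology \cite[5.5]{Bo}, so we obtain an injection
\[
H^4(\mathfrak{sl}_4,\SO(4);\Pi_\infty\otimes L)\otimes(\Pi^\infty)^U\hookrightarrow H^4(\Gamma_1(N),L).
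\]

It carries $[UsU]$ to $T_{l,i}$. Indeed, the $s_j$ defining $T_{l,i}$ also represent $UsU/U$, since $U\cap\GL_4^+(\Q)=\Gamma_1(N)$ and $\Gamma_1(N)$ is transitive on the subspaces of $\F_l^4$ of each dimension. A class on the left is represented by a $\GL_4(\Q)$-equivariant $L$-valued differential form $\omega(g_\infty,g^\infty)$, and
\[
\sum_j\omega(g_\infty,s_j)=\sum_js_j\,\omega(s_j^{-1}g_\infty,1).
\]
Thus the $a(l,i)$ form a system of eigenvalues in $H^4(\Gamma_1(N),L)$.

\medskip
\emph{Step 6: Reduction modulo $p$.}
This is the argument of Ash and Stevens \cite{ASt}. Let $\varpi$ be a uniformiser of $\OO$, and let $\mathfrak m$ be the maximal ideal of $\OO[T_{l,i}:l\nmid Np]$ generated by $\varpi$ and the $T_{l,i}-a(l,i)$. Let $\Lambda\subset L$ be the dual Weyl module over~$\OO$. The cohomology $H^4(\Gamma_1(N),\Lambda)$ is finitely generated over $\OO$ and commutes with flat base change \cite[\S2.4]{Se}. So its localisation at $\mathfrak m$ is non-zero. Nakayama's lemma and the injection
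\[
H^4(\Gamma_1(N),\Lambda)/\varpi\hookrightarrow H^4(\Gamma_1(N),\Lambda/\varpi)
\]
give $H^4(\Gamma_1(N),W(\mu))_{\mathfrak m}\ne0$. By the long exact sequences, $H^4(\Gamma_1(N),F)_{\mathfrak m}\ne0$ for some $F\in\JH(W(\mu))$. This finite-dimensional space contains the required eigenclass.
\end{proof}

\begin{proof}[Proof of thm.~\ref{thm:main}]
Label an alcove by the integers $n_{ij}=\lfloor(x_i-x_j)/p\rfloor$, $i<j$, written as $(n_{12}n_{23}n_{34}\,|\,n_{13}n_{24}\,|\,n_{14})$. They satisfy $n_{ik}-n_{ij}-n_{jk}\in\{0,1\}$, and their sum increases strictly along $\uparrow$ \cite[II.6.6]{RAGS}. The dominant alcoves with sum at most~$3$ are
\begin{gather*}
C_0=(000|00|0),\quad C_1=(000|00|1),\quad C_2=(000|10|1),\quad C_3=(000|01|1),\\
C_4=(000|11|1),\quad C_{0'}=(100|10|1),\quad C_{0''}=(001|01|1).
\end{gather*}
The only other restricted alcove is $C_5=(000|11|2)$. The condition on $\mu$ forces $n_{13}=n_{24}$, which leaves $C_0$, $C_1$, $C_4$ and~$C_5$.

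Alcoves whose labels differ by one in a single entry are adjacent, so $C_0\uparrow C_1\uparrow C_i\uparrow C_4\uparrow C_5$ for $i=2,3$. Reflecting $C_5$ in the walls $x_2-x_4=p$ and $x_1-x_3=p$ gives $C_{0'}\uparrow C_5$ and $C_{0''}\uparrow C_5$. Hence the number of dominant alcoves $C'\uparrow C$ is $1$, $2$, $5$, $8$ in the four cases. By prop.~\ref{prop:pred}, $F(\mu)$ is predicted for $24$, $48$, $120$, $192$ tame $\tau$ respectively.

By the same proposition, the eight $\tau(w,\mu+\eta)$ with $w\in D$ are distinct and are among these. Since $3n-4=8$, prop.~\ref{prop:unique} gives~(i), and it shows that the weights in $\JH(W(\mu))$ lie off the walls. In particular they are regular, so prop.~\ref{prop:global} gives $W(\rho)\cap\JH(W(\mu))\ne\varnothing$. If $C=C_0$, then $W(\mu)=F(\mu)$ by strong linkage, and so $F(\mu)\in W(\rho)$.
\end{proof}

\appendix
\section{Jantzen's formula}

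Let $G$ be as in \S\ref{sub:st}, with simply connected derived group. For each simple root $\alpha$ choose a lift $\omega_\alpha\in X$ of the fundamental weight. Put $\eta=\sum\omega_\alpha$, and define $J$, $\Delta$ and $\chi$ as before. For $\sigma\in W$ let
\[
\rho_\sigma=\sum_{\sigma^{-1}\alpha<0}\omega_\alpha,\qquad\varepsilon_\sigma=\sigma^{-1}\rho_\sigma .
\]
The matrix $\bigl(\det(\tau)\chi(-\varepsilon_{w_0\sigma}+\varepsilon_\tau-\eta)\bigr)_{\sigma,\tau\in W}$ is triangular with units of $\Z[X]^W$ on the diagonal, for a suitable ordering of~$W$. This can be checked on the derived group, where it is Hulsurkar's theorem~\cite{Hul}. It is needed to state the formula, which involves the inverse matrix $(\gamma_{\sigma,\tau})$. Let $f\mapsto f^{(q)}$ be the map $e^\nu\mapsto e^{q\nu}$.

\begin{thm}[Jantzen]
For all $w\in W$ and $\mu\in X$, the Brauer character of $\overline{R_w(\mu)}$ is
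\[
E=\sum_{\sigma,\tau\in W}\gamma_{\sigma,\tau}^{(q)}\,\chi\bigl(\sigma(\mu-w\pi\varepsilon_{w_0\tau})+q\rho_\sigma-\pi\eta\bigr).
\]
\end{thm}

This is thm.~3.4 of the appendix of \cite{Her}, which contains \cite[thm.~5.2]{Her} and the original case \cite[3.4]{J81}. The proof there passes through $G_rT$-modules and projective $\Gamma$-modules. Instead we compute one trace in two ways, reading \eqref{eq:int} as a trace formula in the manner of Dwork. Dual bases of $\Z[X]$ are also used to lift unipotent characters in \cite{BFKM}, which takes a formula from \cite{J81} as input.

\begin{proof}
Let $\mathcal A=\Z[X]$. Its anti-invariant part $\mathcal A^-=\mathcal A^W\Delta$ has the basis $J(e^\gamma)$, with $\gamma$ strictly dominant. Put
\[
u_\tau=e^{-\varepsilon_{w_0\tau}},\qquad v_\tau=\sum_\sigma\det(\sigma)\gamma_{\sigma,\tau}e^{\varepsilon_\sigma}.
\]
The definition of $\gamma_{\sigma,\tau}$ says that $J(u_\sigma v_\tau)=\delta_{\sigma\tau}\Delta$. So the $u_\tau$ and $v_\tau$ are dual bases of the fraction field of $\mathcal A$ over its $W$-invariants. Hence the maps
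\[
i_\tau\colon\mathcal A^-\to\mathcal A,\ z\mapsto u_\tau z/\Delta,\qquad j_\tau\colon\mathcal A\to\mathcal A^-,\ x\mapsto J(xv_\tau)
\]
satisfy $\sum_\tau i_\tau j_\tau=1$. Since $\pi\eta-\eta$ is $W$-invariant, we have $\chi(\nu-\pi\eta)=J(e^\nu)/\pi\Delta$, and therefore
\[
E\cdot\pi\Delta=\sum_\tau J\bigl(e^\mu\,(w\pi u_\tau)\,v_\tau^{(q)}\bigr).
\]

Define $P\colon\mathcal A\to\mathcal A$ by $(Px)[\nu]=x[q\nu]$. It commutes with $J$, and $P(xy^{(q)})=P(x)y$. Fix $g\in\mathcal A^W$ and let $\Phi(x)=P(ge^\mu\cdot w\pi x)$. For $z\in\mathcal A^-$ the quotient $z/\Delta$ is $W$-invariant, so the last display gives
\[
P(gE\cdot\pi z)=\sum_\tau j_\tau\Phi i_\tau(z).
\]
By \eqref{eq:int}, the trace of $z\mapsto P(gE\cdot\pi z)$ on $\mathcal A^-$ is $\int gE$. By \eqref{eq:intR}, the trace of $\Phi$ on $\mathcal A$ is $\int gR_w(\mu)$. Thus
\[
\int gE=\sum_\tau\tr(j_\tau\Phi i_\tau)=\sum_\tau\tr(\Phi i_\tau j_\tau)=\tr\Phi=\int gR_w(\mu).
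\]

To justify these manipulations, fix a Euclidean norm on $X\otimes\R$ that is invariant under $W$ and~$\pi$. Let $\mathcal A_k$ be spanned by the $e^\nu$ with $\|\nu\|\le k$, and let $\mathcal A_k^-=\mathcal A^-\cap\mathcal A_k$. There is a constant $c$ such that $i_\tau$ and $j_\tau$ raise $k$ by at most~$c$, while $\Phi(\mathcal A_k)\subseteq\mathcal A_{k/q+c}$. So each trace is a finite sum, and it can be computed on $\mathcal A_k$ or $\mathcal A_k^-$ for any large~$k$. The middle equality is then the usual identity for the maps $\Phi i_\tau\colon\mathcal A^-_k\to\mathcal A_{k-c}$ and $j_\tau\colon\mathcal A_{k-c}\to\mathcal A^-_k$ between lattices of finite rank.

Finally, the elements of $\mathcal A^W$ separate the semisimple classes of~$G$. They also separate those of $\Gamma$, by Lang's theorem, because centralisers of semisimple elements are connected when the derived group is simply connected \cite[3.5.6]{Ca}. So they span the class functions on the semisimple elements of~$\Gamma$. As $\St$ is non-zero at each of these elements, $E$ and $R_w(\mu)$ agree there.
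\end{proof}

\end{document}
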